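\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\cm}{\mathcal M}
\newcommand{\cx}{\mathcal X}
\newcommand{\cw}{\mathcal W}
\newcommand{\fa}{\mathfrak A}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\res}{\operatorname*{Res}}

\begin{document}

\begin{center}
{\LARGE\sffamily Locality, bound states and spontaneous\\[2mm]
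symmetry breaking in the\\[2mm] sinh-Gordon model with boundary}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct the sinh-Gordon model on the half-line as a local quantum
field theory, starting from its scattering function and a reflection
amplitude. The amplitude may have simple poles in the physical strip, and
the reflection may be partial, as in reflection-transmission (RT) algebras.
The Ghoshal-Zamolodchikov boundary state is shown to converge at every
positive distance from the boundary.
\\
This state is positive exactly when the residues produced by the boundary
bootstrap have the right sign. The poles then correspond to bound states of
the Hamiltonian. The scattering is factorized, and it is asymptotically
complete when the reflection is total. For Ghoshal's amplitudes we obtain a
sharp positivity threshold and the spectrum predicted by Corrigan, Delius
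and Taormina.
\\
A pole at $i\pi/2$ is shown to force the breaking of the $\ZZ_2$ symmetry,
although all the scattering data are symmetric.
\end{abstract}

\section{Introduction}

Integrable systems with a boundary or a defect are usually specified by
on-shell data: a bulk scattering matrix, and amplitudes for reflection and
transmission. A basic problem is to decide whether such data come from a
local quantum field theory, and to construct its off-shell observables. We
first recall where this problem stands.

\bigskip

On the full line, the on-shell data are encoded in the
Zamolodchikov-Faddeev (ZF) algebra \cite{ZZ}. Schroer observed that its
generators combine into a field localized in a wedge \cite{Sch}. Lechner,
partly with Buchholz, turned this into a construction of local theories
\cite{Le03,BL,Le08}, which covers the sinh-Gordon scattering function. The
local observables are obtained in regions above a minimal size, see
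\cite{AL}. Poles of the bulk scattering function require an additional
term in the field, introduced by Cadamuro and Tanimoto \cite{CaTa}.

\bigskip

On the half-line, the reflection equation of Cherednik and Sklyanin
\cite{Cher,Skly} was completed into a bootstrap by Ghoshal and
Zamolodchikov \cite{GZ}, see also \cite{FK}. This bootstrap makes three
predictions. Expectation values are given by an exponential boundary state.
Poles of the reflection amplitude are excited states of the boundary. A
pole at $i\pi/2$ couples the boundary to a single particle, with a strength
whose relation to the residue was settled in \cite{DPTW,BPT}. For the
sinh-Gordon model, the amplitudes follow from Ghoshal's work \cite{Gho},
and the excited states were worked out in \cite{CD,CT} on the assumption
that the poles do represent states.

The algebraic counterpart is the boundary algebra of Liguori, Mintchev and
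Zhao \cite{LMZ}. It was used to build the field of the non-linear
Schr\"odinger (NLS) model on the half-line \cite{GLM}. Local nets with a
boundary have been constructed from conformal theories \cite{LR,LW}. We
know of no published construction of such a net from the boundary bootstrap
of a massive model with non-constant scattering function.

\bigskip

A defect which both reflects and transmits is subject to the no-go theorems
of \cite{DMS,CFG}. The RT algebras of Mintchev, Ragoucy and Sorba
\cite{MRS} were designed to accommodate it. Caudrelier and Ragoucy
\cite{CR} applied them to the $N$-component NLS model, with bound states
excluded, and described a symmetry breaking through the vacuum values of
the defect generators. Three questions remain. Do these algebras describe
a theory which, away from the defect, is really the bulk theory? How do
bound states enter? Does the defect break a symmetry of the local
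observables?

\bigskip

We answer these questions on the half-line for the sinh-Gordon model, the
relativistic counterpart of the scalar NLS model. We add explicit terms to
the Fock field of the RT algebra, one for each pole met in the bootstrap.
If the residues have the right sign, the resulting field is \emph{unitarily
equivalent to the bulk field in every wedge at positive distance from the
boundary}. All three predictions of \cite{GZ} then hold.

The scope is the following. The bulk scattering function is scalar, and the
poles are assumed simple. As in \cite{Le08}, the model is defined by its
scattering data, and we do not derive it from a Lagrangian. When the
reflection is partial, the transmitted particles are counted as part of the
defect. Nothing is claimed about locality on the second half-line, so there
is no conflict with \cite{DMS,CFG}.

Section \ref{sect-RT} sets up the Fock spaces, the bulk theory and the
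bootstrap. Section \ref{sect-model} contains the construction, the local
net and the scattering theory. In section \ref{sect-class} we determine
which of Ghoshal's amplitudes are admissible. Section \ref{sect-break}
treats the symmetry breaking.

\section{RT algebras on the half-line\label{sect-RT}}

\subsection{Basic structures}

The half-line is $x<0$ and the mass is $1$. A particle of rapidity $\theta$
has energy $\cosh\theta$ and momentum $\sinh\theta$. For
$0<\gamma\le\pi/2$, the scattering function is
\begin{equation}
S(\zeta)=\frac{\sinh\zeta-i\sin\gamma}{\sinh\zeta+i\sin\gamma}
=\frac{h(-\zeta)}{h(\zeta)}\,,\qquad
h(\zeta)=1+\frac{i\sin\gamma}{\sinh\zeta}\,.
\end{equation}
It obeys
\begin{equation}\label{propS}
S(-\zeta)=S(\zeta+i\pi)=S(\zeta)^{-1},\qquad
\overline{S(\zeta)}=S(-\bar\zeta),\qquad S(0)=-1\,.
\end{equation}
We have $|S|\le1$ for $0\le\im\zeta\le\pi$, and $S$ stays holomorphic and
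bounded when this strip is widened by $3\gamma/4$ on each side.

On functions $\psi$ of $n$ rapidities, define
\begin{align}
(\Sigma_w\psi)(\theta_1,\dots,\theta_n)
&=\prod_{k}S(w-\theta_k)\ \psi(\theta_1,\dots,\theta_n)\,,\\
(D_w\psi)(\theta_1,\dots,\theta_{n-1})
&=\sum_{j=1}^n\prod_{k\ge j}S(w-\theta_k)\
\psi(\theta_1,\dots,\theta_{j-1},w,\theta_j,\dots,\theta_{n-1})\,.
\end{align}
Let $L_w=\Sigma_w^{-1}D_w$. It is given by the same sum as $D_w$, with
coefficients $\prod_{k<j}S(\theta_k-w)$. Comparing coefficients gives
\begin{equation}\label{DD}
\begin{gathered}
D_wD_v=S(v-w)D_vD_w\,,\qquad D_w\Sigma_v=S(v-w)\Sigma_vD_w\,,\\
D_wL_v=L_vD_w\,,\qquad
D_w(f\otimes\psi)=f\otimes D_w\psi+f(w)\Sigma_w\psi\,.
\end{gathered}
\end{equation}
These are identities between finite sums of values of $\psi$ with
meromorphic coefficients. They therefore also hold at complex points
when $\psi$ is holomorphic. Since $S(0)=-1$, we have $D_w^2=0$.

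Let $R$ be a function on $\RR$ with $|R|\le1$ and
$\overline{R(\theta)}=R(-\theta)$. Then
$(T\chi)(\theta)=R(-\theta)\chi(-\theta)$ is a self-adjoint contraction of
$L^2(\RR)$. With $\sigma=\bar h/|h|$ on the real line, put
\begin{equation}\label{scal}
\begin{gathered}
\langle\psi,\psi'\rangle_R=(J_n\psi,\Pi_nJ_n\psi')_{L^2(\RR^n)}\,,\\
J_n=\prod_{i<j}\sigma(\theta_i-\theta_j)\sigma(\theta_i+\theta_j)\,,\qquad
\Pi_n=(1+T)^{\otimes n}\sum_{\tau\in\mathfrak S_n}\tau\ \ge0\,.
\end{gathered}
\end{equation}
The Fock space $\cf_R$ is obtained from $\bigoplus_nL^2(\RR^n)$ by removing
null vectors and completing.

\begin{lem}\label{lem-fock}
The operator $a^\dagger(\chi)\psi=\chi\otimes\psi$ has norm at most
$\sqrt{2(n+1)}\,\|\chi\|_2$ on the $n$-particle subspace of $\cf_R$. Its
adjoint is $\int\overline{\chi(\theta)}\,a(\theta)\,d\theta$, where
\begin{equation}
a(\theta)=L_\theta+R(-\theta)\,\Sigma_{i\pi+\theta}D_{-\theta}\,.
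\end{equation}
\end{lem}
\prf
Write $J_{n+1}(\theta,\cdot)=j_\theta J_n$ with
$j_\theta=\prod_k\sigma(\theta-\theta_k)\sigma(\theta+\theta_k)$. This
function is unimodular, symmetric, and even in each $\theta_k$, so it
commutes with $\Pi_n$. The bound then follows from
$\Pi_{n+1}\le2(n+1)\,1\otimes\Pi_n$.

Next, $\Pi_{n+1}=((1+T)\otimes\Pi_n)\,C$, where $C$ sums over the $n+1$
positions at which the first variable can be inserted. Since
$\sigma(\theta)/\sigma(-\theta)=S(\theta)$, we have
\[
(CJ_{n+1}\psi)(\theta,\cdot)=j_\theta J_nL_\theta\psi\,,\qquad
j_{-\theta}/j_\theta=\Sigma_{i\pi+\theta}\Sigma_{-\theta}\,.
\]
Applying $1+T$ in the variable $\theta$ gives $j_\theta J_n\,a(\theta)\psi$.
\finprf

It follows that
\begin{equation}
a(\theta)a^\dagger(\theta')=S(\theta'-\theta)a^\dagger(\theta')a(\theta)
+\delta(\theta-\theta')+\delta(\theta+\theta')\,r(\theta')\,,
\end{equation}
with reflection generator
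$r(\theta)=R(\theta)\Sigma_{i\pi-\theta}\Sigma_\theta$. For $|R|=1$ this is
the Fock representation of the boundary algebra \cite{LMZ}. For $|R|<1$ it
is that of the generators of an RT algebra attached to one half-line, with
transmission probability $1-|R|^2$ \cite{MRS,CR}. See \cite{BEH} for
related spaces with constant coefficients.

\subsection{The bulk theory}

Let $\cd$ consist of the functions which are continuous for
$0\le\im\zeta\le\pi$, holomorphic inside, and $O(e^{-k|\re\zeta|})$ for
every $k$. We attach test functions to wedges by
\[
W(t,a)=\{(t',x):x<-a-|t'-t|\}\,,\qquad
\cd(t,a)=e^{it\cosh\zeta+ia\sinh\zeta}\,\cd\,.
\]
This respects inclusions of wedges. Put
$f^*(\zeta)=\overline{f(\bar\zeta+i\pi)}$, and call $f$ real if $f=f^*$.
For a horizontal line $\mathcal C$, define
\begin{align}
\phi(f)\psi&=f\otimes\psi+\int_\RR f(\theta+i\pi)L_\theta\psi\,d\theta\,,\\
K_{R,\mathcal C}(f)&=\int_{\mathcal C}f(i\pi-\zeta)R(\zeta)\,
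\Sigma_{i\pi-\zeta}D_\zeta\,d\zeta\,.
\end{align}
The Fock field on $\cf_R$ is $\phi_R(f)=\phi(f)+K_{R,\RR}(f)$. By lemma
\ref{lem-fock}, $\phi_R(f)$ and $\phi_R(f^*)$ are adjoint on finite
particle vectors. From (\ref{DD}),
\begin{equation}\label{Dphi}
[D_w,\phi(f)]=f(w)\Sigma_w\,.
\end{equation}

For $R=0$ we recover the ZF Fock space $\cf_0$, with vacuum $\Omega_0$ and
wedge-local field $\phi$. Let $\cw(t,a)$ be the $*$-algebra generated by
the $e^{i\phi(f)}$ with real $f\in\cd(t,a)$, and let $\cm(t,a)$ be its weak
closure. These are the wedge algebras of \cite{Le03,BL,Le08}. Indeed, the
real test functions used there, which are mass shell Fourier transforms of
Schwartz functions supported in the wedge, are $L^2$-dense in ours. We use
two facts from \cite[sections 2 and 3]{Le08}:
\begin{itemize}
\item[(B1)] $\cm(t,a)$ is a factor of type III$_1$, and $\Omega_0$ is
cyclic and separating for it.
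\item[(B2)] $\bigcap_a\cm(0,a)=\CC1$.
\end{itemize}

\subsection{The boundary bootstrap}

Let $w_*=i\pi/2$ and $\Gamma=\RR+w_*$. A \emph{reflection amplitude} is a
function $R$, meromorphic near the strip $0\le\im\zeta\le\pi/2$ and bounded
at infinity in this strip, such that
\begin{equation}\label{propR}
\overline{R(\zeta)}=R(-\bar\zeta)\,,\qquad |R|\le1\ \text{ on }\RR\,,\qquad
R(\zeta)=S(2\zeta)R(i\pi-\zeta)\ \text{ on }\Gamma\,.
\end{equation}
The last relation is the crossing relation of \cite{GZ}.

We order the imaginary axis by the imaginary part. For a finite set
$X\subset(0,w_*)$, let $X_{>w}$ and $X_{<w}$ be its parts above and below
$w$. Define
\begin{equation}
\begin{gathered}
R_X(\zeta)=R(\zeta)\prod_{v\in X}S(\zeta+v)S(\zeta-v)\,,\\
\rho(w|X)=-2\pi i\res_{\zeta=w}R_{X_{>w}}(\zeta)\,,\qquad
N_X=\prod_{w\in X}\rho(w|X)\,.
\end{gathered}
\end{equation}
On the real line $|R_X|=|R|$. The numbers $N_X$ are real, and
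$N_\emptyset=1$. Let $\cx=\{X:N_X\ne0\}$. Its elements are built from the
top down, each new point being a pole of the current amplitude. Each point
of $X\in\cx$ is a pole of $R$ or equals $v-i\gamma$ with $v\in X$, so $\cx$
is finite.

We call the bootstrap \emph{simple} if, for every $X\in\cx$, the poles of
$R_X$ in $0\le\im\zeta\le\im(\min X)$ are simple and imaginary. Here
$\min\emptyset=w_*$. This is assumed from now on. We also fix a root $g$ of
\begin{equation}\label{defg}
g^2=-\pi i\res_{\zeta=w_*}R(\zeta)\,,
\end{equation}
and we introduce the real numbers
\begin{equation}
\alpha(w|X)=\prod_{v\in X_{<w}}S(w-v)\,,\qquad
\beta(w|X)=\rho(w|X)\prod_{v\in X_{<w}}S(w+v)\,.
\end{equation}

\begin{lem}\label{lem-weights}
Let $w\in(0,w_*)$ and $w\notin X$. Then
\begin{equation}\label{weights}
N_{X\cup w}\,\alpha(w|X)=N_X\,\beta(w|X)\,.
\end{equation}
Moreover $\Sigma_w$ is a contraction from $\cf_{R_X}$ to
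$\cf_{R_{X\cup w}}$, with adjoint $\Sigma_{i\pi-w}$. The operator
$\Sigma_{w_*}$ is a self-adjoint contraction of $\cf_{R_X}$.
\end{lem}
\prf
We use induction on $|X_{<w}|$. If $X_{<w}$ is empty, (\ref{weights}) is
the definition of $N_{X\cup w}$. Otherwise let $v=\min X$ and
$Y=X\setminus v$. Passing from $Y$ to $X$ multiplies the two sides of
(\ref{weights}) by $S(w-v)\rho(v|Y\cup w)$ and $S(w+v)\rho(v|Y)$
respectively. If both sides vanish for $Y$, we are done. If not, $Y$ and
$Y\cup w$ belong to $\cx$, so their amplitudes have at most simple poles at
$v$. The two factors are then equal, by taking residues at $v$ in
\begin{equation}\label{RS}
R_{Y\cup w}(\zeta)\,S(w-\zeta)=R_Y(\zeta)\,S(w+\zeta)\,.
\end{equation}

Let $m(\theta)=S(w-\theta)$, so that
$\bar m(\theta)=S(w+\theta)=S(i\pi-w-\theta)$. Identity (\ref{RS}), written
for $X$, says that $T_{X\cup w}\,m=m\,T_X$ for the corresponding operators
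$T$. Also $|m|^2\le1$ is even, so it commutes with $T_X$. The statements on
$\Sigma_w$ now follow from (\ref{scal}). The same argument applies to
$w_*$, because $S(\zeta+w_*)S(\zeta-w_*)=1$.
\finprf

\section{The sinh-Gordon model with boundary\label{sect-model}}

\subsection{The field and the boundary state}

The space of states and its Hermitian form are
\begin{equation}
\ch=\bigoplus_{X\in\cx}\cf_{R_X}\,,\qquad
\langle\Psi,\Psi'\rangle=\sum_{X\in\cx}N_X\,
\langle\Psi_X,\Psi'_X\rangle_{R_X}\,.
\end{equation}
Norms are computed with the weights $|N_X|$. Let $\Omega_X$ be the
normalized Fock vacuum of the summand $X$, and $\Omega=\Omega_\emptyset$.
The Hamiltonian acts on the $n$-particle subspace of this summand by
\begin{equation}\label{ham}
H=\sum_{w\in X}\cosh w+\sum_{j=1}^n\cosh\theta_j\,.
\end{equation}
Thus $H\ge0$ and $\ker H=\CC\Omega$. The field is
\begin{align}\label{field}
(\Phi(f)\Psi)_X={}&\phi_{R_X}(f)\Psi_X
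+g\,\alpha(w_*|X)f(w_*)\,\Sigma_{w_*}\Psi_X\nonumber\\
&+\sum_{w\in X}\alpha(w|X)f(w)\,\Sigma_w\Psi_{X\setminus w}\nonumber\\
&+\sum_{w\in(0,w_*)\setminus X}\beta(w|X)f(i\pi-w)\,
\Sigma_{i\pi-w}\Psi_{X\cup w}\,.
\end{align}
By (\ref{weights}), every term which refers to a set outside $\cx$ has
coefficient zero. If $g$ is real, lemma \ref{lem-weights} shows that
$\Phi(f)$ and $\Phi(f^*)$ are adjoint on finite particle vectors. We also
have
\begin{equation}\label{cov}
e^{itH}\Phi(f)e^{-itH}=\Phi(e^{it\cosh\zeta}f)\,,\qquad
\|\Phi(f)\Psi\|\le C\,|f|\sqrt{n+1}\,\|\Psi\|
\end{equation}
when $\Psi$ has at most $n$ particles. Here $|f|$ is the sum of the $L^2$
norms of $f$ on the two edges of the strip and of the moduli of the
finitely many interior values in (\ref{field}). Hence products of
exponentials of $\Phi$ are given on finite particle vectors by convergent
power series. If $A$ is a linear combination of products of the
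$e^{i\phi(f)}$, we write $A^\Phi$ for the same expression in $\Phi$.

Let $A\in\cw(0,a)$ with $a\ge0$. Expanding $A$ in powers of $\phi$ and
applying it to $1$ gives unsymmetrized wave functions $\psi^A_n$. A monomial
of degree $j=n+2q$ contributes $j!/(n!\,2^qq!)$ terms, one for each set of
$q$ contractions. Each term is holomorphic in the strips
$0<\im\zeta_k<\pi$ and is bounded on their closure by
$C^je^{-\sum|\re\zeta_k|}$. The coefficients of the monomials of degree $j$
have total modulus at most $C^{j+1}/j!$. So the expansion converges
absolutely:
\begin{equation}\label{abs}
\sum_{\text{terms of }\psi_n^A}\
\sup\big|\text{term}\big|\,e^{\sum|\re\zeta_k|}\le\frac{C_A^{n+1}}{n!}\,.
\end{equation}
The form factors of $A$ are
\begin{equation}
F^A_n(\zeta_1,\dots,\zeta_n)=D_{\zeta_1}\cdots D_{\zeta_n}\psi^A_n\,.
\end{equation}
At real points they equal
$\langle a^\dagger(\theta_1)\cdots a^\dagger(\theta_n)\Omega_0,A\Omega_0\rangle$,
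so they depend only on the operator $A$. The boundary state of \cite{GZ} is
the series $\omega(A)=\sum_{n\ge0}\Lambda_n(A)$, where
\begin{equation}\label{GZ}
\begin{aligned}
\Lambda_{2m}(A)&=\frac1{2^mm!}\int_{\Gamma^m}
F^A_{2m}(i\pi-\zeta_1,\zeta_1,\dots,i\pi-\zeta_m,\zeta_m)
\prod_jR(\zeta_j)d\zeta_j\,,\\
\Lambda_{2m+1}(A)&=\frac g{2^mm!}\int_{\Gamma^m}
F^A_{2m+1}(w_*,i\pi-\zeta_1,\zeta_1,\dots)\prod_jR(\zeta_j)d\zeta_j\,.
\end{aligned}
\end{equation}
A pole of $R$ at $w_*$ is cancelled here, because $D_{w_*}^2=0$.

\begin{theo}\label{main}
Let $R$ be a reflection amplitude with simple bootstrap, and let $a>0$.
\begin{itemize}
\item[(i)] Each $\Lambda_n$ extends to a normal functional on $\cm(0,a)$,
and $\|\Lambda_n\|\le Ce^{-cn^2/\ln^3n}$ for $n\ge3$, with $c>0$. So
$\omega$ is a normal functional. For $A\in\cw(0,a)$,
\begin{equation}\label{vev}
\omega(A)=\langle\Omega,A^\Phi\Omega\rangle\,.
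\end{equation}
\item[(ii)] $\omega$ is a state if and only if
\begin{equation}\label{pos}
g^2\ge0\qquad\text{and}\qquad N_X>0\ \text{ for all }X\in\cx\,.
\end{equation}
\item[(iii)] Assume (\ref{pos}). For every $t$ there is a unitary
$U:\cf_0\to\ch$, depending on $(t,a)$, such that
\begin{equation}
U\,e^{i\phi(f)}\,U^*=e^{i\Phi(f)}\qquad
\text{for all real }f\in\cd(t,a)\,.
\end{equation}
\end{itemize}
\end{theo}

The proof has an algebraic part and an analytic part, given in the next two
subsections. They are combined in section \ref{sect-proof}.

\subsection{From the bulk field to the boundary field}

Let $\ca_n$ be the space of functions which are continuous for
$0\le\im\zeta_k\le\pi/2+\gamma/4$, holomorphic inside, and have finite norm
$\|\psi\|=\sup|\psi|\,e^{\sum|\re\zeta_k|}$. Let $\ca$ be the algebraic
direct sum of the $\ca_n$. It is preserved by $\phi(f)$ for $f\in\cd$. It
is also preserved by $D_w$ and $\Sigma_w$ for $|\im w-\pi/2|<\gamma/4$, and
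these operators depend holomorphically on $w$.

More generally, take the remaining variables real. Then
$D_{w_1}\cdots D_{w_m}\psi$ is holomorphic in the $w_i$ and exponentially
decreasing as long as
\begin{equation}\label{order}
\im w_i\le\im w_j+\gamma/2\qquad\text{for }i<j\,.
\end{equation}
For $X=\{w_1<\dots<w_m\}$ put $D_X=D_{w_1}\cdots D_{w_m}$. Define
\begin{equation}
\cb=\frac12\int_\Gamma R(\zeta)D_{i\pi-\zeta}D_\zeta\,d\zeta\,,\qquad
\cg=(1+gD_{w_*})\,e^{\cb}\,,\qquad (E\psi)_X=D_X\cg\psi\,.
\end{equation}
The exponential is a finite sum on each $\ca_n$. The map $E$ sends $\ca$ to
$\ch$, and $E1=\Omega$.

\begin{prop}\label{prop-inter}
For $f\in\cd$ we have $E\,\phi(f)=\Phi(f)\,E$ on $\ca$.
\end{prop}
\prf
\emph{The exponential.} By (\ref{DD}) and (\ref{Dphi}),
\[
[D_{i\pi-\zeta}D_\zeta,\phi(f)]
=f(i\pi-\zeta)\Sigma_{i\pi-\zeta}D_\zeta
+S(2\zeta-i\pi)f(\zeta)\Sigma_\zeta D_{i\pi-\zeta}\,.
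\]
Multiply by $R(\zeta)/2$ and take the principal value integral over
$\Gamma$. After the substitution $\zeta\to i\pi-\zeta$, the crossing
relation shows that the second term contributes the same as the first.
Hence $[\cb,\phi(f)]=K_{R,\Gamma}(f)$, understood as a principal value.
Next, (\ref{DD}) gives
\begin{equation}\label{pass}
D_w\,\Sigma_{i\pi-\zeta}D_\zeta
=S(\zeta+w)S(\zeta-w)\,\Sigma_{i\pi-\zeta}D_\zeta\,D_w\,.
\end{equation}
By (\ref{propS}), the scalar factors for $w$ and for $i\pi-w$ are inverse
to each other, and the factor for $w_*$ is $1$. So $K_{R,\Gamma}(f)$
commutes with $\cb$ and with $D_{w_*}$. Therefore
\[
\cg\,\phi(f)=\big(\phi(f)+K_{R,\Gamma}(f)\big)\cg
+gf(w_*)\Sigma_{w_*}e^{\cb}\,.
\]

\emph{The pole at $w_*$.} Let $\Gamma_-=\Gamma-i\delta_0$, with
$0<\delta_0<\gamma/4$ so small that all the other poles of $R$ lie below
$\Gamma_-$. By (\ref{defg}), the half residue at $w_*$ gives
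\[
K_{R,\Gamma}(f)=K_{R,\Gamma_-}(f)+g^2f(w_*)\Sigma_{w_*}D_{w_*}\,.
\]
Since $D_{w_*}\cg=D_{w_*}e^\cb$, we obtain
\begin{equation}\label{step2}
\cg\,\phi(f)=\big(\phi(f)+K_{R,\Gamma_-}(f)+gf(w_*)\Sigma_{w_*}\big)\cg\,.
\end{equation}

\emph{The other poles.} Let $X\in\cx$ and apply $D_X$ to (\ref{step2}).
From (\ref{DD}) and (\ref{Dphi}),
\begin{align*}
D_X\Sigma_{w_*}&=\alpha(w_*|X)\Sigma_{w_*}D_X\,,\\
D_X\phi(f)&=\phi(f)D_X+\sum_{w\in X}\alpha(w|X)f(w)\Sigma_wD_{X\setminus w}\,.
\end{align*}
In the remaining term we move the contour from $\Gamma_-$ to $\RR$. Fix
$\psi\in\ca$ and real values of the remaining variables. For any splitting
of $X$ into a lower part $X'$ and an upper part $X''$,
\begin{equation}\label{bands}
R(\zeta)D_X\Sigma_{i\pi-\zeta}D_\zeta\psi
=R_{X''}(\zeta)\prod_{v\in X'}S(\zeta+v)\
\Sigma_{i\pi-\zeta}\,D_{X'}D_\zeta D_{X''}\psi\,.
\end{equation}
We use this expression in the closed horizontal band between $X'$ and
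$X''$. These bands cover the region between $\RR$ and $\Gamma_-$.

In such a band (\ref{order}) holds, so only $R_{X''}$ can be singular. As
$X''\in\cx$, its poles there are simple and imaginary. A pole at a point
$w\in X$ lies on an edge of the band, where $D_\zeta$ stands next to $D_w$.
It is cancelled because $D_w^2=0$. At a point $w\notin X$, the residue of
(\ref{bands}) multiplied by $-2\pi i$ is
$\beta(w|X)\Sigma_{i\pi-w}D_{X\cup w}\psi$. Hence
\[
D_XK_{R,\Gamma_-}(f)=K_{R_X,\RR}(f)D_X
+\sum_{w\notin X}\beta(w|X)f(i\pi-w)\Sigma_{i\pi-w}D_{X\cup w}\,.
\]
The three contributions add up to (\ref{field}).
\finprf

Obtaining bound states as iterated residues is in the spirit of Heckman and
Opdam's treatment of Yang's particle system \cite{HO}.

\subsection{Bounds on the form factors}

We begin with a rough bound. It is a weak form of the estimates in
\cite[section 4]{Le08}, see also \cite{BC}. We include a proof along the
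same lines.

\begin{lem}\label{lem-tube}
Let $A\in\cw(0,0)$ and $0<\epsilon\le1$. Suppose that the sequence
$0,\im\zeta_1,\dots,\im\zeta_n,\pi$ increases by steps of at least
$\epsilon$. Then $|F^A_n(\zeta)|\le(n!)^2(C/\epsilon)^n\|A\|$.
\end{lem}
\prf
The function $F_n^A$ is bounded and continuous on the tube
$0\le\im\zeta_1\le\dots\le\im\zeta_n\le\pi$, and holomorphic inside. On
$\cf_0$, the distribution $D_\theta$ is adjoint to
$D_\theta^\dagger\psi=\psi\otimes\delta_\theta$. These are the ZF operators
acting at the right end of the tensors. Put $Z(\theta)=D_\theta$ and
$Z(\theta+i\pi)=-D_\theta^\dagger$. For $\zeta$ and $w$ on the two edges of
the strip,
\[
[Z(\zeta),\phi(f)]=f(\zeta)\Sigma_\zeta\,,\qquad
Z(\zeta)\Sigma_w=S(w-\zeta)\Sigma_wZ(\zeta)\,.
\]
Take $\zeta_1,\dots,\zeta_p$ on the lower edge and the other variables on
the upper edge. Define $A_{n+1}=A$ and
\[
A_k=Z(\zeta_k)A_{k+1}-\prod_{l>k}S(\zeta_l-\zeta_k)\ A_{k+1}Z(\zeta_k)\,.
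\]
If $A$ is a monomial in $\phi$, then $A_1$ is the sum over all ways of
replacing $n$ of its factors $\phi(f)$ by $f(\zeta_k)\Sigma_{\zeta_k}$,
$k=1,\dots,n$. A factor $S(\zeta_l-\zeta_k)$ appears whenever $l>k$ and
$\Sigma_{\zeta_l}$ stands to the left of $\Sigma_{\zeta_k}$. The vacuum
value of this sum extends holomorphically to the tube. It equals $F^A_n$ at
real points, since $D_\theta\Omega_0=0$, and hence everywhere. So
$F_n^A=\langle\Omega_0,A_1\Omega_0\rangle$ for every $p$. Summing the power
series gives the same identity for $A\in\cw(0,0)$.

Now expand $A_1$ into $2^n$ terms. Only those with all $p$ annihilators to
the left of $A$ survive. Contract the creators standing to the left of $A$
with these annihilators, which can be done in at most $n!$ ways. For fixed
values of the contracted variables, each result is a kernel of $A$,
multiplied by a phase depending on its left variables and by a phase
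depending on its right variables. Integrated against
$\chi=\chi_1\otimes\dots\otimes\chi_n$, it is at most
$n!\,\|A\|\prod\|\chi_k\|_2$. Thus
\[
|(F^A_n*\chi)(\zeta)|\le2^n(n!)^2\|A\|\prod_k\|\chi_k\|_2
\]
for bounded $\chi_k$ of compact support, whenever $\im\zeta$ is a vertex of
the base of the tube. The three lines theorem extends this to the whole
tube. Finally, $F_n^A(\zeta)$ is its own mean over the polydisc of radius
$\epsilon/2$. We apply the last bound at fixed imaginary parts, taking for
$\chi_k$ the indicator functions of the chords.
\finprf

The next lemma improves this bound on the line $\Gamma$. Positivity of a
pair energy was used by Kozlowski to prove convergence of the two-point
series for explicit sinh-Gordon form factors \cite{Koz}. Here such an
energy is extracted from analyticity alone, for arbitrary bounded $A$. For
$0<y\le\pi/2$ let
\begin{equation}\label{ell}
\ell_y(\theta)=\frac12\ln\Big(1+\frac{\sin^2y}{\sinh^2\theta}\Big)\,,\qquad
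\widehat\ell_y(k)=\pi\int_0^y\frac{\sinh k(\pi/2-x)}{\sinh(\pi k/2)}\,dx\,.
\end{equation}
The Fourier transform follows from
$\partial_y\ell_y=\sin2y/(\cosh2\theta-\cos2y)$. Note that
$\ell_\gamma=\ln|h|$ on $\RR$.

\begin{lem}\label{lem-gauss}
Let $a>0$. There are $C,c>0$ such that, for all $A\in\cw(0,a)$, $n\ge3$ and
$\theta\in\RR^n$, with $\delta=\gamma/n$,
\begin{multline}\label{gauss}
|F^A_n(w_*+\theta_1,\dots,w_*+\theta_n)|\le\|A\|\,
\exp\Big(Cn\ln n-\frac{c\,n^2}{\ln^3n}\\
-\frac a2\sum_j\cosh\theta_j-\sum_{i<j}\ell_\delta(\theta_i-\theta_j)\Big)\,.
\end{multline}
\end{lem}
\prf
The operator $A$ is the translate of some $A_0\in\cw(0,0)$, and
$F_n^A=\prod_je^{ia\sinh\zeta_j}F$ with $F=F_n^{A_0}$. On $\Gamma^n$ the
prefactor is $e^{-a\sum\cosh\theta_j}$. We may assume $\|A\|=1$. Consider
\[
G(\zeta)=F(\zeta)\prod_{i<j}h(\zeta_j-\zeta_i)
=\sum_{\tau\in\mathfrak S_n}\psi^{A_0}_n(\zeta_{\tau1},\dots,\zeta_{\tau n})
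\prod_{i<j}h(\zeta_{\tau j}-\zeta_{\tau i})\,.
\]
On any product of closed substrips of $0<\im\zeta<\pi$, the function
$G\prod_{i<j}\tanh\frac12(\zeta_j-\zeta_i)$ is bounded and holomorphic. It
is also antisymmetric. Dividing by one factor at a time, we see that the
symmetric function $G$ is bounded and holomorphic on every such product.

Let $\epsilon=1/(4n^2)$ and $d_j=\pi/2-j\epsilon$. Let $\zeta_j$ vary in
the strip $|\im\zeta_j-\pi/2|\le d_j$. By subharmonicity in each variable,
$\ln|G(w_*+\theta)|$ is at most the mean of $\ln|G|$ over the points
\[
\zeta_j=w_*+\theta_j+\xi_j\pm id_j\,.
\]
Here the signs are equiprobable, $\xi_j$ has characteristic function
$1/\cosh(d_jk)$, and all these variables are independent. At each such
point we order the $\zeta_j$ by imaginary part, using the symmetry of $G$,
and apply lemma \ref{lem-tube}. This bounds $\ln|G|$ by $Cn\ln n$ plus one
term $\ln|h(x+i\lambda)|$ for each pair. In this term $x$ is the difference
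of the real parts, and $\lambda\in(0,\pi)$ is within $1/(2n)$ of $0$ or
$\pi$.

In the strip $0<\im\zeta<\pi$ we have $\re h\ge1$, and $\ln|h|$ is the
Poisson integral of its boundary value $\ell_\gamma$ on both edges. For
fixed signs, the mean of the pair term is therefore a function of
$\theta_i-\theta_j$ with Fourier transform
\[
\widehat\ell_\gamma(k)\,\frac{\cosh k(\pi/2-\lambda)}
{\cosh(\pi k/2)\cosh(d_ik)\cosh(d_jk)}
=\frac{\widehat\ell_\gamma(k)}{\cosh^2(\pi k/2)}
+O\Big(\frac{e^{-|k|}}n\Big)\,.
\]
Let $P$ be the bounded probability density with
$\widehat P(k)=\cosh^{-2}(\pi k/2)$. The errors sum to $O(n)$, so
\begin{equation}\label{pair}
\ln|F(w_*+\theta)|\le Cn\ln n
-\sum_{i<j}(\ell_\gamma-\ell_\gamma*P)(\theta_i-\theta_j)\,.
\end{equation}

Write $\ell_\gamma=\ell_\delta+v$. Since $\|\ell_\delta\|_1\le\pi\delta$,
the terms $\ell_\delta*P$ sum to $O(n)$. By (\ref{ell}) we have
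$\widehat v\ge0$, and
$\widehat v\ge\widehat\ell_\gamma-\widehat\ell_{\gamma/2}\ge c$ on
$[-1,1]$. Also $(v-v*P)(0)\le v(0)=O(\ln n)$. With
$\mu(k)=\sum_je^{ik\theta_j}$, it follows that
\begin{align*}
\sum_{i<j}(v-v*P)(\theta_i-\theta_j)
&\ge\frac1{4\pi}\int\widehat v(k)\tanh^2\frac{\pi k}2\,|\mu(k)|^2dk-Cn\ln n\\
&\ge c\int_{-1}^1k^2|\mu(k)|^2dk-Cn\ln n\,.
\end{align*}
Suppose that at least $3n/4$ of the $\theta_j$ satisfy
$|\theta_j|\le\ln n$. For $|k|\le1/\ln n$ we then have
$\re\mu(k)\ge n(3\cos1-1)/4\ge n/8$, so the last integral is at least
$cn^2/\ln^3n$. In the opposite case $\sum\cosh\theta_j\ge n^2/8$, and we
use half of the exponent of the prefactor. Both cases give (\ref{gauss}).
\finprf

\subsection{Proof of theorem \ref{main} and the local net\label{sect-proof}}

\prf
\emph{Normality.} We have $|R(w_*+\theta)|\le C(1+1/|\theta|)$ and
$e^{-\ell_\delta(2\theta)}\le\min(1,|\sinh2\theta|/\sin\delta)$. The
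product of these two bounds is at most $Cn$. Inserting (\ref{gauss}) into
(\ref{GZ}) gives the bound on $\|\Lambda_n\|$ on $\cw(0,a)$. The terms
with $n\le2$ are bounded in the same way, using lemma \ref{lem-tube} and
(\ref{pair}).

Now let $A_k\in\cw(0,0)$ satisfy $\|A_k\|\le1$ and $A_k\to0$ weakly. The
proof of lemma \ref{lem-gauss} bounds the functions $G$ uniformly in $k$ on
a fixed product of strips around $\Gamma^n$. So the $F_n^{A_k}$ are
uniformly bounded and equicontinuous on $\Gamma^n$. Shifting all variables
together gives, for $y\in\RR^n$,
\[
\int F^{A_k}_n(w_*+\theta)\,e^{-\sum(\theta_j-y_j)^2}d^n\theta
=\int F^{A_k}_n(\theta)\,e^{-\sum(\theta_j-y_j-w_*)^2}d^n\theta
\longrightarrow0\,.
\]
Every locally uniform limit is thus a bounded function whose convolution
with a Gaussian vanishes, and so it is zero. Hence $F_n^{A_k}\to0$
pointwise on $\Gamma^n$. By dominated convergence, $\Lambda_n$ is weakly
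continuous on the unit ball of $\cw(0,a)$, which is weakly metrizable. By
Kaplansky's density theorem, it extends to a normal functional of the same
norm.

\emph{Formula (\ref{vev}).} For a polynomial $A$ in $\phi$, proposition
\ref{prop-inter} gives $A^\Phi\Omega=E\psi^A$. The component along $\Omega$
is the zero-particle part of $\cg\psi^A$, which is $\sum_n\Lambda_n(A)$.

To pass to exponentials, regard (\ref{GZ}) as a functional of
$\psi\in\ca_n$ and lower each contour by $\delta_0/n$. Each of the $n!$
terms of $D_{\zeta_1}\cdots D_{\zeta_n}\psi$ then contains at most $n^2$
factors $S$, each of modulus $1+O(1/n)$. Each integration costs
$O(\ln(n+2))$. So the functional has norm at most
$n!\,(C\ln(n+2))^n/\lfloor n/2\rfloor!$ on $\ca_n$. Together with
(\ref{abs}), this shows that the double series over $n$ and over the
monomials of $A$ converges absolutely. This proves (\ref{vev}) and (i).

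\emph{Cyclicity.} We claim that the vectors $A^\Phi\Omega$ with
$A\in\cw(0,a)$ are dense in $\ch$. A continuous functional which vanishes
on them vanishes, by differentiation, on all
$\Phi(f_1)\cdots\Phi(f_n)\Omega$ with $f_j\in\cd(0,a)$. Take
$f_j\in\cd(0,a+1)$ and translate them by times $t_j$. The resulting
function vanishes for $|t_j|<1$. Since $H\ge0$, it is the boundary value of
a holomorphic function, so it vanishes for all $t_j$.

By integrating over the $t_j$, we may cut off the energy transfer of each
field with any $\varkappa\in C_c^\infty(\RR)$. If $\varkappa$ is supported
in $(1,\infty)$, we obtain $a^\dagger(\varkappa(\cosh\theta)f)$, and such
wave functions are total in $L^2(\RR)$. If $\varkappa$ is concentrated near
$\cosh w\in(0,1)$, we obtain the term of (\ref{field}) which adds the point
$w$. Adding the points of $X\in\cx$ from the top down, so that $\alpha=1$,
produces $\Omega_X$. The operators $a^\dagger$ then produce a dense subset
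of $\cf_{R_X}$. This proves the claim.

\emph{Positivity.} Choose a real $f$ with $f(w_*)=1$. By (\ref{vev}),
$\omega(e^{is\phi(f)})=1+isg+O(s^2)$, so $\omega$ is not a state if
$g^2<0$. If $g$ is real, then
$\omega(A^*A)=\langle A^\Phi\Omega,A^\Phi\Omega\rangle$. By cyclicity and
normality, $\omega$ is positive exactly when the form on $\ch$ is positive.
This proves (ii).

\emph{Equivalence.} Under (\ref{pos}), $\Phi(f)$ is essentially
self-adjoint for real $f$, by (\ref{cov}) and Nelson's theorem. By
(\ref{vev}) and cyclicity, $(\ch,\Omega)$ carries the GNS representation
$\pi$ of the normal state $\omega$, with
$\pi(e^{i\phi(f)})=e^{i\Phi(f)}$. By (B1), $\pi$ is a faithful normal
representation of a type III factor. Any two such representations on
separable Hilbert spaces are unitarily equivalent. This gives (iii) for
$t=0$, and (\ref{cov}) gives it for all $t$.
\finprf

For the rest of this section we assume (\ref{pos}). The representations of
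the different $\cm(t,a)$, $a>0$, agree on nested wedges, and we denote them
all by $\pi$. The causal complement of $W(t,a)$ in the half-plane is the
triangle
\[
\Delta(t,a)=\{(t',x):-a+|t'-t|<x\le0\}\,.
\]
We set
\begin{equation}
\fa(W(t,a))=\pi(\cm(t,a))\,,\qquad\fa(\Delta(t,a))=\pi(\cm(t,a))'\,.
\end{equation}
A double cone away from the boundary is the intersection of a wedge and a
triangle, and we assign to it the intersection of their algebras.

\begin{coro}\label{coro-net}
This net is isotonous, local, irreducible and covariant under $e^{itH}$.
The algebra of each double cone is the image under $\pi$ of the
corresponding bulk algebra. The algebra of each triangle, however small, is
a factor of type III$_1$ for which $\Omega$ is cyclic and separating.
\end{coro}
\prf
Isotony, locality and covariance follow from the definitions. The
statements on double cones and on the type follow from theorem
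\ref{main}(iii). Irreducibility follows in the standard way from the
cyclicity of $\Omega$, from $H\ge0$ and from $\ker H=\CC\Omega$. The vector
$\Omega$ is separating for triangles because it is cyclic for wedges.

It remains to prove cyclicity for triangles. Let $Q_b\in\pi(\cm(0,b))$ be
the projection onto the closure of $\fa(\Delta(0,b))\Omega$, and let
$Q=\sup_{b<a}Q_b\le Q_a$. For $b<a$, isotony gives $(1-Q)e^{itH}Q_b=0$ for
small $t$. Since $H\ge0$, this holds for all $t$, so $Q$ commutes with
$e^{itH}$. Write $Q=\pi(q)$ with $q\in\cm(0,a/2)$. As $\pi$ is faithful on
$\cm(0,a/4)$, the operator $q$ is invariant under small bulk time
translations. Hence $q\Omega_0\in\CC\Omega_0$, and $q$ is a scalar by (B1).
Therefore $Q_a=Q=1$.
\finprf

In particular, all the local observables constructed in \cite{Le08,AL} in
double cones away from the boundary are present in our theory, with the
same algebraic relations.

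\subsection{Scattering}

Let $\cf^{\rm in}$ and $\cf^{\rm out}$ be the subspaces of $\cf_0$ in which
all rapidities are positive, respectively negative. For
${\rm ex}={\rm in},{\rm out}$, define $V^{\rm ex}_X:\cf^{\rm ex}\to\ch$ by
\[
V_X^{\rm ex}\,a^\dagger(\chi_1)\cdots a^\dagger(\chi_n)\Omega_0
=a^\dagger(\chi_1)\cdots a^\dagger(\chi_n)\Omega_X\,.
\]
These maps are isometric, since the terms of (\ref{scal}) containing $T$
vanish on such vectors. We show that they are the wave operators of the
net: at large times, no observable far from the boundary distinguishes
$V^{\rm ex}_X\Psi$ from the bulk state $\Psi$.

\begin{theo}\label{theo-scat}
For $\Psi,\Psi'\in\cf^{\rm ex}$, as $t\to-\infty$ (in) or $t\to+\infty$
(out),
\begin{equation}\label{wave}
\sup_{A\in\cm(t,\sqrt{|t|}),\ \|A\|\le1}
\Big|\langle V_X^{\rm ex}\Psi,\pi(A)V_Y^{\rm ex}\Psi'\rangle
-\delta_{XY}\langle\Psi,A\Psi'\rangle\Big|\longrightarrow0\,.
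\end{equation}
The operator $(V^{\rm out}_Y)^*V^{\rm in}_X$ sends
$a^\dagger(\theta_1)\cdots a^\dagger(\theta_n)\Omega_0$ to
\begin{equation}\label{smat}
\delta_{XY}\prod_jR_X(\theta_j)
\prod_{i<j}S(\theta_i-\theta_j)S(\theta_i+\theta_j)\
a^\dagger(-\theta_1)\cdots a^\dagger(-\theta_n)\Omega_0\,.
\end{equation}
If $|R|=1$ on $\RR$, then $\ch=\bigoplus_XV^{\rm ex}_X\cf^{\rm ex}$ for
both values of ${\rm ex}$.
\end{theo}
\prf
First take $\Psi=\Psi'=\Omega_0$. The difference in (\ref{wave}) is then a
normal functional which vanishes on $1$, and time translations multiply it
by a phase. By (B2), any sequence in the unit balls of $\cm(0,a_k)$ with
$a_k\to\infty$ has only scalar weak limit points. This proves (\ref{wave})
in that case.

Next let $\chi$ be smooth, with compact support in the open half-line of
rapidities corresponding to ${\rm ex}$. Choose a smooth $\varkappa$ equal
to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. With $a=\sqrt{|t|}$,
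put
\begin{align*}
u(t,x)&=\frac1{4\pi}\int\chi(\theta)\,
e^{-it\cosh\theta+ix\sinh\theta}\,d\theta\,,\\
f_t(\zeta)&=e^{it\cosh\zeta}\int\varkappa(x+a)\,
(\cosh\zeta\ u+i\partial_tu)(t,x)\,e^{-ix\sinh\zeta}\,dx\,.
\end{align*}
Then $f_t\in\cd(t,a)$. Without the cutoff, its values on the lower and
upper edges would be $\chi$ and $0$. By non-stationary phase, $u$ and its
derivatives decrease faster than any power of $|t|+|x|$ for $x>-a-1$. So
$f_t\to\chi$ and $f_t(\cdot+i\pi)\to0$ in $L^2(\RR)$. Also
$f_t(iy)=O(e^{-a\sin y})$ for $0<y<\pi$. Hence both $\phi(f_t)$ and
$\Phi(f_t)$ tend to $a^\dagger(\chi)$, in norm on each subspace of bounded
particle number.

Let $\Psi=a^\dagger(\chi_1)\cdots a^\dagger(\chi_n)\Omega_0$. In the product
$\phi(f_{1,t})\cdots\phi(f_{n,t})$, write each test function as a complex
combination of two real ones $f$, and replace each $\phi(f)$ by
$(e^{i\epsilon\phi(f)}-1)/(i\epsilon)$. This gives $B_t\in\cw(t,a)$ with
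$\|B_t\|\le C\epsilon^{-n}$. By (\ref{cov}) and its bulk analogue,
\[
\limsup_t\big(\|B_t\Omega_0-\Psi\|
+\|\pi(B_t)\Omega_X-V_X^{\rm ex}\Psi\|\big)\le C\epsilon\,.
\]
Define $B'_t$ in the same way for $\Psi'$. Apply the first case to
$B_t^*AB'_t$, and then let $\epsilon\to0$. This proves (\ref{wave}) on a
total set of vectors, and hence in general.

In the scalar product (\ref{scal}) of an outgoing and an incoming vector,
only $T^{\otimes n}$ contributes. Since
$J_n(\theta)/J_n(-\theta)=\prod_{i<j}S(\theta_i-\theta_j)S(\theta_i+\theta_j)$,
we get (\ref{smat}). If $|R|=1$, then $(1+T)T=1+T$. Modulo null vectors,
every rapidity can then be given a prescribed sign, which proves
completeness.
\finprf

\section{Classifying the sinh-Gordon reflection amplitudes\label{sect-class}}

\subsection{Classification}

We use the blocks
\[
(x)=\frac{\sinh\frac12(\zeta+ix)}{\sinh\frac12(\zeta-ix)}\,,\qquad
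[x]=-(x)(\pi-x)=\frac{\sinh\zeta+i\sin x}{\sinh\zeta-i\sin x}\,.
\]
Ghoshal's amplitudes \cite{Gho,CT} are
\begin{equation}\label{gho}
R=R_{\min}\,\big[\eta-\tfrac\pi2\big]\big[\vartheta-\tfrac\pi2\big]\,,\qquad
R_{\min}=\big(\tfrac\pi2\big)\big(\pi-\tfrac\gamma2\big)
\big(\tfrac\pi2+\tfrac\gamma2\big)\,.
\end{equation}
In the notation of \cite{CT},
$(\gamma,\eta,\vartheta)=\frac\pi2(B,E,F)$. Both $S$ and $R$ are invariant
under $\gamma\to\pi-\gamma$, so $\gamma\le\pi/2$ is no restriction. For real
$\eta$ and $\vartheta$, these amplitudes satisfy (\ref{propR}) with $|R|=1$.
The crossing relation follows from
$(x)(\zeta)/(x)(i\pi-\zeta)=(2x)(2\zeta)$ and $S=1/[\gamma]$.

\begin{theo}\label{theo-gho}
Let $0\le\vartheta<\pi/2$ and $\vartheta\le\eta<\pi$. The bootstrap of
(\ref{gho}) is simple, and
\begin{equation}\label{gval}
g^2=2\pi\cot\frac\gamma4\,\cot\frac{\pi-\gamma}4\,
\tan^2\frac\eta2\,\tan^2\frac\vartheta2\,.
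\end{equation}
The boundary state is positive if and only if $\eta+\vartheta\le\pi$. It
then defines a local and asymptotically complete theory. For
$\eta+\vartheta<\pi$, the eigenvalues of $H$ are simple and equal to
\begin{equation}\label{spec}
E_0=0\,,\qquad E_n=\sum_{k=0}^{n-1}\sin(\eta-k\gamma)
\quad\text{for }n\ge1,\ \ (n-1)\gamma<\eta-\frac\pi2\,.
\end{equation}
\end{theo}
\prf
At $w_*$ the block $(\frac\pi2)$ has residue $2i$. The other four blocks
take the values $-\cot\frac{\pi-\gamma}4$, $-\cot\frac\gamma4$,
$\tan^2\frac\eta2$ and $\tan^2\frac\vartheta2$. This gives (\ref{gval}).

Put $u_k=\eta-\frac\pi2-k\gamma$ and
$\widetilde R=R_{\min}[\vartheta-\frac\pi2]$, so that $R=\widetilde R\,[u_0]$.
The function $\widetilde R$ has no pole in $0\le\im\zeta\le\pi/2$, except
possibly at $w_*$. For $0<u<\pi/2$ each block of $R_{\min}$ is negative at
$iu$. So $\widetilde R(iu)$ has the sign of $\frac\pi2-\vartheta-u$.

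If $u_0\le0$, then $\cx=\{\emptyset\}$. The same is true if
$\eta+\vartheta=\pi$, since then $R=R_{\min}$. In the other cases, let
$X_n=\{iu_0,\dots,iu_{n-1}\}$ for $u_{n-1}>0$. The identity
$S(\zeta+iu)S(\zeta-iu)=[u-\gamma]/[u+\gamma]$ gives
\begin{equation}
R_{X_n}=\widetilde R\ \frac{[u_{n-1}]\,[u_n]}{[u_{-1}]}\,.
\end{equation}
Since $0<u_{-1}<\pi$, the denominator creates no pole in the strip. For
$n\ge1$, the only possible poles with $0\le\im\zeta\le u_{n-1}$ are simple
poles at $iu_{n-1}$ and, if $u_n>0$, at $iu_n$. So the bootstrap is simple,
and $\cx$ consists of sets $X_n$. For $u_n>0$,
\[
\rho(iu_n|X_n)=4\pi\tan u_n\ \widetilde R(iu_n)\
\frac{[u_{n-1}](iu_n)}{[u_{-1}](iu_n)}\,,
\]
where the last quotient is $1$ for $n=0$. For $n\ge1$, both $u_{n-1}$ and
$u_{-1}$ lie between $u_n$ and $\pi-u_n$. Both blocks are then negative at
$iu_n$, so the quotient is positive.

If $\eta+\vartheta<\pi$, then $u_n\le u_0<\frac\pi2-\vartheta$, and all the
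$\rho(iu_n|X_n)$ are positive. If $\eta+\vartheta>\pi$, then $N_{X_1}<0$.
We conclude by theorems \ref{main} and \ref{theo-scat} and corollary
\ref{coro-net}. Formula (\ref{spec}) follows from (\ref{ham}).
\finprf

The levels (\ref{spec}) are those predicted in \cite{CD,CT}. The relation
to the Lagrangian proposed there is
$\eta=\frac12(a_0+a_1)(\pi-\gamma)$ and
$\vartheta=\frac12(a_0-a_1)(\pi-\gamma)$, where the boundary couplings are
$\cos\pi a_0$ and $\cos\pi a_1$ with $0\le a_1\le a_0\le1$. This whole range
satisfies $\eta+\vartheta<\pi$.

\subsection{Other admissible amplitudes}

\subsubsection{Case of complex $\eta$ and $\vartheta$}

Suppose that $\eta$ and $\vartheta$ are both imaginary, or that
$\vartheta=\bar\eta$ with $|\re\eta|<\pi/2$. Then (\ref{propR}) still holds
with $|R|=1$. Both $\cos\eta$ and $\cos\vartheta$ have positive real part,
so $\cx=\{\emptyset\}$, and (\ref{gval}) gives $g^2\ge0$. These amplitudes
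define local theories without bound states. If instead $0<\eta<\pi/2$ and
$\vartheta\ne0$ is imaginary, then $g^2<0$ and the boundary state is not
positive.

\subsubsection{Case of partial reflection}

Let $R$ satisfy (\ref{pos}) and let $0<z<1$. Replacing $R$ by $zR$ preserves
(\ref{propR}), multiplies $g^2$ by $z$, and multiplies $N_X$ by $z^{|X|}$.
So $zR$ also defines a local theory on the half-line, with the same bulk
interaction, the same bound states and the factorized amplitudes
(\ref{smat}). In this sense an RT algebra with both reflection and
transmission is compatible with locality and with a Lorentz invariant,
non-constant scattering function.

\section{Spontaneous symmetry breaking\label{sect-break}}

\subsection{General discussion}

The bulk theory has the $\ZZ_2$ symmetry $\varsigma:\phi\mapsto-\phi$. It
leaves the relations of the RT algebra invariant. The scattering operator
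(\ref{smat}) conserves the particle number, so it is invariant too. The
vacuum value of the reflection generator is $R$, which determines $g^2$ but
not $g$. Thus no on-shell quantity indicates that the symmetry is broken.
The breaking is nevertheless imposed by the algebra of the bulk field.

We assume (\ref{pos}) and write $\pi_g$ for the representation $\pi$. By
(\ref{step2}), its one-point function is $gf(w_*)$, and its truncated
two-point function for $f,f'\in\cd(0,a)$ is
\begin{equation}\label{two}
\int_\RR f(\theta+i\pi)f'(\theta)\,d\theta
+\int_{\Gamma_-}f(i\pi-\zeta)R(\zeta)f'(\zeta)\,d\zeta\,.
\end{equation}

\subsection{Symmetry breaking for the sinh-Gordon model}

\begin{theo}
\begin{itemize}
\item[(i)] If $R$ is regular at $i\pi/2$, then $\varsigma$ is implemented
by a unitary which fixes $\Omega$.
\item[(ii)] If $R$ has a pole at $i\pi/2$, then $\pi_g$ and $\pi_{-g}$ are
inequivalent and are exchanged by $\varsigma$. They have the same spectrum
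and the same scattering operator.
\item[(iii)] Let $\omega'$ be any normalized linear functional on the
polynomials in the bulk fields $\phi(f)$, $f\in\cd(0,a)$. Suppose that its
truncated two-point function is (\ref{two}), and that its one-point
function is stationary, that is $\omega'(\phi(f\cosh\zeta))=0$ for all $f$.
Then $\omega'(\phi(f))=\pm gf(w_*)$, with a sign independent of $f$.
\end{itemize}
\end{theo}
\prf
The unitary $(-1)^{n+|X|}$ reverses the sign of every term in
(\ref{field}), except the one containing $g$. So it intertwines
$\pi_g\circ\varsigma$ with $\pi_{-g}$. This proves (i).

A unitary intertwining $\pi_g$ and $\pi_{-g}$ would, by irreducibility,
send $H$ to $H$ plus a constant. It would then preserve $\CC\Omega$. This
is impossible for $g\ne0$, because the one-point functions are opposite.
Neither (\ref{ham}) nor (\ref{smat}) involves $g$, which completes (ii).

For (iii), note that $w_*$ is the only zero of $\cosh\zeta$ in the closed
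strip. Every test function vanishing at $w_*$ is therefore a multiple of
$\cosh\zeta$, and $\omega'(\phi(f))=g'f(w_*)$ for some constant $g'$. The
kernel
\[
k(\zeta_1,\zeta_2)=\big(\sinh(\zeta_2-\zeta_1)-i\sin\gamma\big)
f(\zeta_1)f(\zeta_2)
\]
is a sum of three products, and it satisfies
\begin{equation}\label{kk}
k(\zeta_1,\zeta_2)+S(\zeta_2-\zeta_1)\,k(\zeta_2,\zeta_1)=0\,.
\end{equation}
Consider the quadratic polynomial in $\phi$ with this kernel. By the ZF
relations and (\ref{kk}), its normal ordered terms $a^\dagger a^\dagger$,
$a^\dagger a$ and $aa$ all vanish. What remains is the identity
\begin{equation}\label{quad}
\tfrac12\big[\phi(e^{-\zeta}f),\phi(e^{\zeta}f)\big]-i\sin\gamma\ \phi(f)^2
=\int_\RR k(\theta+i\pi,\theta)\,d\theta\,.
\end{equation}
Applying $\omega'$ and using (\ref{two}), we get
\[
\int_{\Gamma_-}R(\zeta)\,k(i\pi-\zeta,\zeta)\,d\zeta+g'^2k(w_*,w_*)=0\,.
\]
By (\ref{kk}) and the crossing relation, the integrand is odd under
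$\zeta\to i\pi-\zeta$ on $\Gamma$. Its principal value along $\Gamma$
therefore vanishes, and the integral reduces to the half residue
$-g^2k(w_*,w_*)$. Since $k(w_*,w_*)=-i\sin\gamma\,f(w_*)^2$, we conclude
that $g'^2=g^2$.
\finprf

\subsubsection{Example: $\vartheta=0$}

For the amplitudes of theorem \ref{theo-gho} with $\vartheta=0$, formula
(\ref{gval}) gives $g=0$. The symmetry is unbroken, and the bound state of
energy $E_n$ has parity $(-1)^n$. This is the case considered in \cite{CD}.

\subsubsection{Example: $0<\vartheta\le\eta<\pi/2$}

There is no bound state, so $\ch=\cf_R$ is the Fock space of the boundary
algebra. But $g\ne0$. The Fock field $\phi_R$ has two-point function
(\ref{two}) and vanishing one-point function, so it violates the bulk
identity (\ref{quad}). The two fields
\[
\Phi_\pm(f)=\phi_R(f)\pm|g|\,f(i\pi/2)\,\Sigma_{i\pi/2}
\]
act on the same space, and both are equivalent to the bulk field in every
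wedge away from the boundary. Their direct sum is a $\ZZ_2$ symmetric
theory with two ground states, in which the field has opposite expectation
values. In the Lagrangian picture of \cite{CT}, the two signs are expected
to correspond to the exchange of the two boundary couplings.

\end{document}
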